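\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mytheorem}{Theorem}[subsection]
\newtheorem{corollary}[mytheorem]{Corollary}
\newtheorem{lemma}[mytheorem]{Lemma}
\newtheorem{proposition}[mytheorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[mytheorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
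\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sel}{Sel}

\begin{document}
\title[The specialization formula for Selmer groups]
{A short proof of the specialization formula for Selmer groups over
$\Z_p^d$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take an abelian variety over a global field, and a $\Z_p^d$-extension that
ramifies at finitely many places, each of good ordinary or split
multiplicative reduction. A theorem of K.-S.~Tan determines the image of the
characteristic ideal of the dual Selmer group in the Iwasawa algebra of an
intermediate $\Z_p^{d-1}$-extension. We give a short proof, the same for
number fields and function fields, based on Kummer theory and Poitou--Tate
duality. We also correct the global factor of the formula for $d=1$.
\end{abstract}
\maketitle

\section{Main Results}

Fix a prime $p$, and let $K$ be a number field or a global function field of
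characteristic $p$. Let $A/K$ be an abelian variety of dimension $g$, with
dual $A^t$, and let $L/K$ be a Galois extension with group
$\Gamma\simeq\Z_p^d$, $d\geq1$. Throughout, {\em the set $S$ of places of $K$
that ramify in $L$ is finite, and at each of them $A$ has good ordinary or
split multiplicative reduction}. Fix an intermediate field $L'$ with
$\Gamma':=\Gal(L'/K)\simeq\Z_p^{d-1}$. Our purpose is to reprove Tan's formula
\cite[Theorem 1]{tan14}, which compares the characteristic ideals of the dual
Selmer groups of $A$ over $L$ and over $L'$. Intermediate $\Z_p^e$-extensions
with smaller $e$ are reached by iterating it.

\subsection{Notation}
For an abelian group $D$ we write $D_p$ for its $p$-primary torsion subgroup,
$D_{div}$ for the maximal divisible subgroup of $D_p$, and
$T_pD=\varprojlim D[p^n]$. Pontryagin duals are denoted by ${}^\vee$ and carry
the contragredient action. Cohomology of group schemes is flat cohomology.

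For $G\simeq\Z_p^e$, $e\geq0$, put $\Lambda(G)=\Z_p[[G]]$. The characteristic
ideal $\chi_{\Lambda(G)}(X)$ of a finitely generated module $X$ is taken to be
$0$ if $X$ is not torsion. It is multiplicative in short exact sequences. Put
$\Lambda=\Lambda(\Gamma)$ and $\Lambda'=\Lambda(\Gamma')$. Choose a
topological generator $\psi$ of $\Psi:=\Gal(L/L')$ and put $\tau=\psi-1$, so
that the projection $p_{L/L'}:\Lambda\to\Lambda'$ has kernel $\tau\Lambda$.
For a discrete $\Lambda'$-module $C$ with finitely generated dual we abbreviate
$$\ch(C)=\chi_{\Lambda'}(C^\vee).$$

The letter $M$ stands for $L$ or $L'$. With $F$ running through the finite
subextensions of $M/K$ and $w$ through the places of $F$, consider the
localization map
$$\cL_M:\ H_M:=\coh^1(M,A[p^\infty])\longrightarrow
J_M:=\varinjlim_F\bigoplus_w\coh^1(F_w,A)_p .$$
Its kernel is $\Sel_M:=\Sel_{p^\infty}(A/M)$, and we call its cokernel $Q_M$.
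The module $X_M:=\Sel_M^\vee$ is finitely generated over $\Lambda(\Gal(M/K))$
(see \cite{tan10,tan14}; this is reproved in \S\ref{su:res}). Let $\Theta_M$
be its characteristic ideal.

Above each place $v$ of $K$ we fix a place of $L$, and $M_v$ denotes the union
of the corresponding completions of the fields $F$. The decomposition groups
in $\Gamma,\Gamma',\Psi$ are $\Gamma_v,\Gamma'_v,\Psi_v$. Because $\Gamma$ is
torsion free, archimedean places split completely in $L$, and each $v\in S$
has residue characteristic $p$. For finite $v$, let $\F_v$ be the residue
field and $\Frob_v\in\Gal(\overline{\F}_v/\F_v)$ the arithmetic Frobenius.

\subsection{The specialization data}
These factors are those of \cite{tan14}, with the one change explained in
Remark \ref{r:correction}.

\subsubsection{The global factor}
If $d=2$, let $\epsilon_1,\dots,\epsilon_l$ be the eigenvalues on $T_pA(L')$
of a topological generator $\sigma$ of $\Gamma'$. The ideal $\varrho_{L/L'}$
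of $\Lambda'$ is generated by
$$\begin{cases}
|A(K)_p|\cdot|A^t(K)_p|\big/|A(K)_p\cap A(L)_{div}|^2 &\text{if } d=1;\\
\prod_{j}(1-\epsilon_j^{-1}\sigma)(1-\epsilon_j^{-1}\sigma^{-1})
 &\text{if } d=2;\\
1&\text{if } d\geq3.
\end{cases}$$

\subsubsection{The local factors}
For a finite place $v$, let $\Pi_v$ be the component group of the special
fibre of the N\'eron model of $A/K_v$, and put $\pi_v=(|\Pi_v(\F_v)|)$.

If $v\in S$ and $A$ has good ordinary reduction $\bar A$ at $v$, let
$\alpha_1,\dots,\alpha_g$ be the eigenvalues of $\Frob_v$ on
$T_p\bar A(\overline{\F}_v)$. They are $p$-adic units. None is a root of
unity, since $\bar A$ has finitely many points over each finite field. If $v$
is unramified in $L'$, with Frobenius element $[v]\in\Gamma'$, put
$$\mathsf f_{L',v}=\Big(\prod_{i=1}^g
(1-\alpha_i^{-1}[v])(1-\alpha_i^{-1}[v]^{-1})\Big).$$

If $A$ has split multiplicative reduction at $v$, its points over a separable
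closure $K_v^s$ form the Galois module $((K_v^s)^\times)^g/\Omega_v$, for a
lattice $\Omega_v\subset(K_v^\times)^g$ of rank $g$ \cite{ger72}. Applying the
local reciprocity map to each coordinate gives
$\cR_v:\Z_p\otimes\Omega_v\to(\Gamma_v)^g$. Put
$\mathfrak w_v=\chi_{\Z_p}(\coker\cR_v)$.

\subsection{The main theorem}
\begin{theorem}\label{t:main}
In $\Lambda'$ there is an equality of ideals
$$\Theta_{L'}\cdot\vartheta_{L/L'}=\varrho_{L/L'}\cdot p_{L/L'}(\Theta_L).$$
Here $\vartheta_{L/L'}=\prod_v\vartheta_v$, and $\vartheta_v=(1)$ except in
the following cases.
\begin{enumerate}
\item[(a)] If $v\notin S$ and $\Psi_v\neq0$, then
$\vartheta_v=\Lambda'\pi_v$.
\item[(b)] If $v\in S$ is good ordinary and unramified in $L'$, then
$\vartheta_v=\mathsf f_{L',v}$.
\item[(c)] Let $v\in S$ be split multiplicative. If $\Gamma'_v=0$, then
$\vartheta_v=\Lambda'\mathfrak w_v$. If $\Psi_v\simeq\Z_p$ and
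$\Gamma'_v\simeq\Z_p$ has topological generator $\sigma$, then
$\vartheta_v=(\sigma-1)^g$.
\end{enumerate}
\end{theorem}

Neither $X_L$ nor $X_{L'}$ is assumed to be torsion, and $p=2$ is allowed.

\begin{remark}\label{r:correction}
For $d\geq2$ this is exactly Tan's statement. For $d=1$ the arXiv version of
\cite{tan14}, to which all our references are made, has $|A(K)_p|^2$ in place
of $|A(K)_p|\cdot|A^t(K)_p|$. The two agree if $A$ has a polarization of
degree prime to $p$. By Theorem \ref{t:main}, the printed formula holds
precisely when $|A(K)_p|=|A^t(K)_p|$ or both of its sides vanish. An abelian
surface for which it fails is given in \S\ref{su:example}. Both torsion groups
also occur in Schneider's formula for the cyclotomic extension \cite{sch85}.
\end{remark}

\subsection{Earlier work and the method}
A related descent formula over function fields is proved in \cite{bbl15}, and
recent applications of Tan's theorem to main conjectures are in
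\cite{ttt26a,ttt26b}. Like Tan, and like Greenberg in the cyclotomic case
\cite[\S4]{gre99}, we compare $\cL_{L'}$ with the $\Psi$-invariants of
$\cL_L$. Our calculations at unramified and at split multiplicative places are
in substance Tan's. The proof is simpler in four respects.

\begin{enumerate}
\item At good ordinary places, \cite{tan14} relies on the generalized Mazur
theorem of \cite{tan10}. We compare two Kummer sequences over a strictly
henselian ring instead (Lemma \ref{l:ordinary}), and $\mathsf f_{L',v}$ comes
out as a single determinant of size $2g$. Untwisting over the maximal
unramified extension is an idea from \cite{maz72,lr78}. In characteristic $0$
the resulting isomorphism \eqref{e:cg} is a case of the theory of Coates and
Greenberg \cite{cg96}, which we do not use.

\item The global part of \cite{tan14} uses the generalized Cassels--Tate
sequence \cite{gt07}, the Hasse principle for $\coh^2(F,A)$
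(\cite[I.6.26]{mil06}, \cite{gt12}), and an induction on $d$ through auxiliary
subextensions. We need the conclusions only when $X_M$ is torsion, and then
one argument obtains them from Poitou--Tate duality for all $d$ (Proposition
\ref{p:global}). It maps norm compatible Selmer classes to homomorphisms from
a dual Selmer group to the Iwasawa algebra. This device goes back to
Perrin-Riou, and is used in the same way for elliptic curves over number
fields in \cite[\S7]{hv03}.

\item Each side of the formula vanishes exactly when one and the same module,
$(\ker f)^\vee$ below, is not torsion. This settles all the degenerate cases
at once, and is the reason why the torsion case suffices in (2).

\item The structure theorem for $\Lambda$-modules and Greenberg's lemma on
pseudo-null modules are replaced by a prime filtration (Lemma
\ref{l:descent}).
\end{enumerate}

The algebraic, local and global ingredients occupy \S2, \S3 and \S4, and are
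put together in \S\ref{su:proof}. No result of \cite{tan10} or \cite{tan14} is
used.

\section{Preliminaries}

\subsection{The characteristic ideal}
The cokernel of a square matrix over $\Lambda(G)$, $G\simeq\Z_p^e$, has
characteristic ideal generated by the determinant. If a $\Lambda(G)$-module
$P$ is finitely generated over $\Z_p$, then
\begin{equation}\label{e:small}
\chi_{\Lambda(G)}(P)=\Big(\prod_j(\sigma-\lambda_j)\Big)\ \text{ if } e=1,
\qquad \chi_{\Lambda(G)}(P)=(1)\ \text{ if } e\geq2,
\end{equation}
where the $\lambda_j$ are the eigenvalues on $\Q_p\otimes P$ of a topological
generator $\sigma$. The next lemma is well known (see \cite{bbl14} and
\cite[\S5.1]{tan14}).

\begin{lemma}\label{l:descent}
Let $X$ be a finitely generated $\Lambda$-module. Then $X/\tau X$ is
$\Lambda'$-torsion if and only if $p_{L/L'}(\chi_\Lambda(X))\neq0$. In that
case $X[\tau]$ is $\Lambda'$-torsion, and
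$$\chi_{\Lambda'}(X/\tau X)/\chi_{\Lambda'}(X[\tau])
=p_{L/L'}(\chi_\Lambda(X)).$$
\end{lemma}
\begin{proof}
Both conditions say that the localization of $X$ at the prime $(\tau)$ is
zero, the first by Nakayama's lemma. This property passes to subquotients, in
particular to $X[\tau]$. By the snake lemma, both sides of the formula are
multiplicative in short exact sequences of such modules. So we may take
$X=\Lambda/\fp$ for a prime $\fp\not\subset(\tau)$.

If $\fp=(\xi)$ has height one, then $X[\tau]=0$ and
$X/\tau X=\Lambda'/(p_{L/L'}(\xi))$, as required. Otherwise the right side is
$(1)$. If then $\tau\in\fp$, we have $X[\tau]=X=X/\tau X$. If
$\tau\notin\fp$, we have $X[\tau]=0$, and $X/\tau X$ is pseudo-null over
$\Lambda'$ because its dimension is at most
$\dim\Lambda-3=\dim\Lambda'-2$.
\end{proof}

\subsection{Torsion points}
For a module $D$ over $G\simeq\Z_p^e$, put $U(D)=\varprojlim_\Delta D^\Delta$,
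where $\Delta$ runs through the open subgroups of $G$ and the transition maps
are norms.

\begin{lemma}\label{l:norms}
Let $D$ be a discrete $p$-primary $G$-module such that $D^\vee$ is finitely
generated over $\Z_p$ and every $D^\Delta$ is finite. Then $U(D)\simeq T_pD$
if $e=1$, and $U(D)=0$ if $e\geq2$.
\end{lemma}
\begin{proof}
First note that
\begin{equation}\label{e:nonorms}
U(P)=0\quad\text{if $e\geq1$ and $P$ is finitely generated over $\Z_p$.}
\end{equation}
Indeed the submodules $P^\Delta$ stabilize as $\Delta$ shrinks, and from then
on each norm is multiplication by an index. These indices are arbitrarily
large powers of $p$.

Let $e=1$, let $\sigma$ be a topological generator, and put
$\omega_n=\sigma^{p^n}-1$. By \eqref{e:nonorms} for the finite module
$D/D_{div}$, we may assume $D=V/T$ with $T=T_pD$ and $V=\Q_p\otimes T$. As
$D[\omega_n]$ is finite, $\omega_n$ is invertible on $V$, and it maps
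$D[\omega_n]=\omega_n^{-1}T/T$ isomorphically onto $T/\omega_nT$. These
isomorphisms turn the norms $\omega_{n+1}/\omega_n$ into the natural
projections. Hence $U(D)\simeq T$, functorially in $D$.

For $e\geq2$, write $G=G_1\times G_2$ with $G_1\simeq\Z_p$, and take the limit
along $G_1$ first. By the previous case, $U(D)$ is the limit of the groups
$(T_pD)^{\Delta_2}$ under the norms, for $\Delta_2$ open in $G_2$. This is $0$
by \eqref{e:nonorms}.
\end{proof}

The global factor arises from the modules
$$B:=A(L)_p/\tau A(L)_p,\qquad U_M:=U(A^t(M)_p)=\varprojlim_FA^t(F)_p .$$

\begin{lemma}\label{l:rho}
We have $\ch(B)\cdot\chi_{\Lambda'}(U_{L'})
=\varrho_{L/L'}\cdot\chi_{\Lambda'}(U_L/\tau U_L)$, and these four ideals are
non-zero.
\end{lemma}
\begin{proof}
Put $D=A(L)_p$. We use Lemma \ref{l:norms} and \eqref{e:small}, together with
the isomorphism $\Q_p\otimes T_pA(M)\simeq\Q_p\otimes T_pA^t(M)$ given by a
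$K$-isogeny $A\to A^t$. For $d\geq3$, all four ideals are $(1)$.

Let $d=2$. Then $U_L=0$, and $U_{L'}\simeq T_pA^t(L')$ has characteristic
ideal $(\prod_j(\sigma-\epsilon_j))$. Since $B^\vee=D^\vee[\tau]$ and
$\chi_\Lambda(D^\vee)=(1)$, Lemma \ref{l:descent} gives
$$\ch(B)=\chi_{\Lambda'}(D^\vee/\tau D^\vee)=\ch(A(L')_p)
=\Big(\prod_j(\sigma-\epsilon_j^{-1})\Big).$$
The product of these two ideals is $\varrho_{L/L'}$.

Let $d=1$, and put $c=|A(K)_p\cap D_{div}|=|D_{div}[\tau]|$. Up to a unit, $c$
is the determinant of $\tau$ on $\Q_p\otimes T_pD$. As
$U_L\simeq T_pA^t(L)$, we get $|U_L/\tau U_L|=c$. Also $\tau$ is surjective on
$D_{div}$, and $\bar D=D/D_{div}$ is finite, so
$|B|=|\bar D/\tau\bar D|=|\bar D[\tau]|=|A(K)_p|/c$. Finally
$U_{L'}=A^t(K)_p$.
\end{proof}

\subsection{The Cassels--Poitou--Tate exact sequence}\label{su:pt}
We quote two duality theorems, valid in every characteristic. Let $F/K$ be a
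finite extension.

{\em Local duality} \cite[I.2.3, I.3.4, III.6.10, III.7.8]{mil06}. At a finite
place $w$, the group $\coh^1(F_w,A)$ is dual to the profinite group
$A^t(F_w)$, and $\coh^2(F_w,A[p^m])$ is dual to $A^t(F_w)[p^m]$. In particular
$\coh^2(F_w,A[p^\infty])=(T_pA^t(F_w))^\vee=0$.

{\em Poitou--Tate duality} (\cite[Theorem 4.2 and (4.5.1)]{ces17}, in the
limit over the open subschemes used there; see also \cite[\S6]{ces15}). The
$p^m$-Selmer groups of $A$ and $A^t$ over $F$ are finite, and there is an
exact sequence
\begin{multline*}
\coh^1(F,A[p^m])\to\bigoplus_w\coh^1(F_w,A)[p^m]\to\Sel_{p^m}(A^t/F)^\vee\\
\to\coh^2(F,A[p^m])\to\bigoplus_w\coh^2(F_w,A[p^m]).
\end{multline*}
The outer maps are localizations, and the second is given by the local
pairings.

The duality pairings are functorial and Galois invariant, and restriction is
adjoint to corestriction. So we can pass to the direct limit over $m$ and
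$F\subset M$. Put $\fS_F=\varprojlim_m\Sel_{p^m}(A^t/F)$, and
$\fS_M=\varprojlim_F\fS_F$ with respect to corestriction. We obtain the
equivariant exact sequence
\begin{equation}\label{e:pt}
H_M\xrightarrow{\cL_M}J_M\to\fS_M^\vee\to\coh^2(M,A[p^\infty])\to
\varinjlim_F\bigoplus_{w\mid\infty}\coh^2(F_w,A[p^\infty]).
\end{equation}

\section{The local cohomology groups}
This section is devoted to the restriction map $r:J_{L'}\to J_L^\Psi$.

\subsection{General facts}
\begin{proposition}\label{p:local}
The $\Lambda'$-module $(\ker r)^\vee$ is finitely generated, and
$\ch(\ker r)=\vartheta_{L/L'}$. If $\vartheta_{L/L'}\neq0$, then $r$ is
surjective.
\end{proposition}

For a discrete $\Gamma'_v$-module $W$, let $\Coind W$ be the module of
continuous $\Gamma'_v$-equivariant functions $\Gamma'\to W$. This functor is
exact. The summand of $J_{L'}$ over $v$ is $\Coind\coh^1(L'_v,A)_p$. Likewise,
that of $J_L$ consists of the continuous $\Gamma_v$-equivariant functions
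$\Gamma\to\coh^1(L_v,A)_p$, so its $\Psi$-invariants are
$\Coind(\coh^1(L_v,A)_p^{\Psi_v})$. Thus $r=\bigoplus_v\Coind r_v$, where
$$r_v:\coh^1(L'_v,A)_p\longrightarrow\coh^1(L_v,A)_p^{\Psi_v}$$
is the restriction. Put $W_v=\ker r_v$. To prove the proposition, we show that
$W_v=0$ for almost all $v$, and that for every $v$:
\begin{itemize}
\item[$(*_v)$] $W_v^\vee$ is finitely generated over $\Z_p$,
$\ch(\Coind W_v)=\vartheta_v$, and $r_v$ is surjective if $\vartheta_v\neq0$.
\end{itemize}

If $W^\vee$ is finitely generated, then
$(\Coind W)^\vee=\Lambda'\otimes_{\Lambda(\Gamma'_v)}W^\vee$, and
\begin{equation}\label{e:coind}
\ch(\Coind W)=\Lambda'\cdot\chi_{\Lambda(\Gamma'_v)}(W^\vee).
\end{equation}
Indeed, $\Lambda'$ is a power series ring over a finite free extension of
$\Lambda(\Gamma'_v)$, hence flat, so it is enough to check this for
$W^\vee=\Lambda(\Gamma'_v)/\fp$ with $\fp$ prime. It is clear for principal
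$\fp$, and otherwise $\fp\Lambda'$ has height at least $2$ by going-down.

We shall also use that $\Br(F)_p=0$ whenever $F/K_v$ is separable algebraic of
degree divisible by $p^\infty$. This holds because restriction multiplies
local invariants by the degree. The maximal unramified extension of $F$ is
written $F^\ur$.

\subsection{The unramified case}
\begin{lemma}[cf.\ {\cite[I.3.8]{mil06}}]\label{l:lang}
For a finite place $v$, the group
$\coh^i(K_v^\ur/K_v,A(K_v^\ur))$ has order $|\Pi_v(\F_v)|$ if $i=1$, and is
zero if $i=2$.
\end{lemma}
\begin{proof}
The group is $\coh^i(\cO_v,\cA)$, where $\cA$ is the N\'eron model over the
ring of integers $\cO_v$. Since $\cA$ is smooth and $\cO_v$ is henselian, it
equals $\coh^i(\F_v,\cA)$ \cite[III.3.11(a)]{mil80}. Now
$\cA(\overline{\F}_v)$ is torsion, and $\coh^2(\F_v,-)$ vanishes on torsion
modules. This settles $i=2$. With Lang's theorem it also gives
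$\coh^1(\F_v,\cA)=\coh^1(\F_v,\Pi_v)$, which has the same order as
$\coh^0(\F_v,\Pi_v)$.
\end{proof}

Let $v\notin S$. If $\Psi_v=0$, then $r_v$ is the identity. Otherwise
$\Gamma_v\simeq\Z_p$, and its torsion free quotient
$\Gamma'_v=\Gamma_v/\Psi_v$ is $0$. So $L'_v=K_v$, and $L_v$ is the unramified
$\Z_p$-extension. As $\Gal(K_v^\ur/L_v)$ has order prime to $p$, the groups
$\coh^i(\Psi_v,A(L_v))$, $i=1,2$, are the $p$-primary parts of those in the
lemma. By inflation-restriction, $r_v$ is surjective and
$|W_v|=|\Pi_v(\F_v)_p|$. This proves $(*_v)$, and shows that $W_v=0$ if $A$
has good reduction at $v$.

\subsection{The good ordinary case}
Let $v\in S$ be good ordinary, and consider the unramified Galois modules
$$D=\bar A(\overline{\F}_v)_p\simeq(\Q_p/\Z_p)^g,\qquad
Y=\Hom(T_p\bar A^t(\overline{\F}_v),\Z_p)\simeq\Z_p^g .$$
The eigenvalues of $\Frob_v$ are the $\alpha_i$ on $T_pD$. On $Y$ they are the
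$\alpha_i^{-1}$, because $\bar A^t$ is isogenous to $\bar A$. Normalize the
valuation of $K_v^s$ by $\ord(K_v^\times)=\Z$.

\begin{lemma}\label{l:ordinary}
For $K_v^\ur\subset F\subset K_v^s$ there is an exact sequence, natural for
$K_v$-embeddings of such fields,
$$0\to Y\otimes\ord(F^\times)\otimes\Q_p/\Z_p\to\coh^1(F,A)_p\to
\coh^1(F,D)\to0 .$$
\end{lemma}
\begin{proof}
By passing to the limit we may assume that $F/K_v^\ur$ is finite. Its ring of
integers $\cO$ is then a strictly henselian discrete valuation ring. Since the
abelian scheme $\cA$ has ordinary special fibre, the connected part of
$\cA[p^n]$ is Cartier dual to the \'etale quotient of $\cA^t[p^n]$. So the
connected-\'etale sequence reads
$$0\to Y\otimes\mu_{p^n}\to\cA[p^n]\to D[p^n]\to0 .$$
Take cohomology over $\cO$ and over $F$. Smooth group schemes over $\cO$ have
trivial $\coh^1$, and $\Br(F)_p=0$. Kummer theory for $\mathbb G_m$ and for
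$\cA$ therefore gives a commutative diagram with exact rows
$$\xymatrix@C=13pt@R=16pt{
D[p^n]\ar[r]\ar@{=}[d]&Y\otimes\cO^\times/p^n\ar[r]\ar[d]&
A(F)/p^n\ar[r]\ar[d]^{\kappa}&0\\
D[p^n]\ar[r]&Y\otimes F^\times/p^n\ar[r]&\coh^1(F,A[p^n])\ar[r]&
\coh^1(F,D[p^n])\ar[r]&0,}$$
where $\kappa$ is the Kummer map, whose cokernel is $\coh^1(F,A)[p^n]$.
Dividing the lower row by the image of the upper row gives the exact sequence
$$0\to Y\otimes\ord(F^\times)/p^n\to\coh^1(F,A)[p^n]\to
\coh^1(F,D[p^n])\to0 .$$
Now let $n\to\infty$.
\end{proof}

Put $E=L_v^\ur$, $E'=(L'_v)^\ur$ and $I=\Gal(E/E')$. Then $I$ is the inertia
subgroup of $\Psi_v$, so it is $0$ or isomorphic to $\Z_p$. As $v\in S$, we
have $\ord(E^\times)=\Z[1/p]$, and the lemma gives
\begin{equation}\label{e:cg}
\coh^1(E,A)_p\simeq\coh^1(E,D).
\end{equation}
The restriction $\coh^1(E',A)_p\to\coh^1(E,A)_p^I$ is thus the composite
$$\coh^1(E',A)_p\longrightarrow\coh^1(E',D)\longrightarrow\coh^1(E,D)^I .$$
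Both maps are surjective, the second because $\coh^2(I,D)=0$. The kernel $N$
of the composite lies in an exact sequence of
$\Gal(\overline{\F}_v/\F_v)$-modules
\begin{equation}\label{e:N}
0\to Y\otimes\ord(E'^\times)\otimes\Q_p/\Z_p\to N\to\Hom(I,D)\to0 .
\end{equation}
Here either $v$ is unramified in $L'$ and $E'=K_v^\ur$, or
$\ord(E'^\times)=\Z[1/p]$ and the first term vanishes. The Galois action on
$I$ is trivial, because $E/K_v$ is abelian. Hence $N$ is divisible of finite
corank, and the eigenvalues of $\Frob_v$ on $T_pN$ are among the
$\alpha_i^{\pm1}$. None is a root of unity, so $\Frob_v^n-1$ is surjective on
$N$ for all $n\geq1$. It follows that $\coh^1(G,N)=0$ for every open subgroup
$G$ of $\Gal(\overline{\F}_v/\F_v)$, and in the limit for every closed one.

Take $G=\Gal(E'/L'_v)$. Since $A$ has good reduction, Lemma \ref{l:lang} over
the finite extensions of $K_v$ gives, in the limit,
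$\coh^1(M_v,A)=\coh^1(M_v^\ur,A)^{\Gal(M_v^\ur/M_v)}$. So $r_v$ is obtained
from $\coh^1(E',A)_p\to\coh^1(E,A)_p^I$ by taking $G$-invariants. Therefore
$r_v$ is surjective and $W_v=N^G$. It remains to find $\ch(\Coind W_v)$.

Suppose $v$ ramifies in $L'$. Then $\Gamma'_v\neq0$, and $N$ is $0$ or $D$. If
$\Gamma'_v\simeq\Z_p$, the residue field of $L'_v$ is finite, and hence so is
$W_v$. Thus \eqref{e:small} and \eqref{e:coind} give $\ch(\Coind W_v)=(1)$,
whatever the rank of $\Gamma'_v$.

Suppose $v$ is unramified in $L'$. Then $\ord(E'^\times)=\Z$ and
$I\simeq\Z_p$. By \eqref{e:N}, $N\simeq(\Q_p/\Z_p)^{2g}$, with Frobenius
eigenvalues $\alpha_1^{\pm1},\dots,\alpha_g^{\pm1}$. The group $G$ is the
kernel of $\Gal(\overline{\F}_v/\F_v)\to\Gamma'$, so $\Coind W_v$ is the
kernel of the operator
$$\varphi\longmapsto\big(\gamma\mapsto\varphi([v]\gamma)
-\Frob_v\varphi(\gamma)\big)$$
on all continuous functions $\varphi:\Gamma'\to N$. Its dual is the cokernel
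of the transposed operator on the free module $\Lambda'\otimes_{\Z_p}N^\vee$.
The determinant of that operator is
$\prod_i([v]^{-1}-\alpha_i)([v]^{-1}-\alpha_i^{-1})$, which generates
$\mathsf f_{L',v}$. This proves $(*_v)$.

\subsection{The split multiplicative case}
Let $v\in S$ be split multiplicative, and now put
$D=\Omega_v\otimes\Q_p/\Z_p$, with trivial Galois action. For
$K_v\subset F\subset K_v^s$ we have $\coh^2(F,\Omega_v)_p=\coh^1(F,D)$. So the
uniformization of $A$ and Hilbert's Theorem 90 give an exact sequence
$$0\to\coh^1(F,A)_p\to\coh^1(F,D)\xrightarrow{\ \delta_F\ }\Br(F)_p^g .$$
The last group vanishes for $F=L_v$. Hence $r_v$ is the restriction to
$\ker\delta_{L'_v}$ of the map
\begin{equation}\label{e:split}
\coh^1(L'_v,D)\longrightarrow\coh^1(L_v,D)^{\Psi_v},
\end{equation}
which has kernel $\Hom(\Psi_v,D)$, and is surjective as
$\coh^2(\Psi_v,D)=0$.

If $\Gamma'_v\neq0$, then $\Br(L'_v)_p=0$ too, and $r_v$ is the map
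\eqref{e:split} itself. Thus $W_v^\vee$ is $0$ if $\Psi_v=0$, and is $\Z_p^g$
with trivial action otherwise. Now $(*_v)$ follows from \eqref{e:small} and
\eqref{e:coind}.

If $\Gamma'_v=0$, then $L'_v=K_v$, and we identify $\Psi_v=\Gamma_v$ with
$\Z_p$. For $q=(q_i)\in\Omega_v$ and a character $\eta$ of $\Gamma_v$, the
invariants of $\delta_{K_v}(q\otimes\eta)$ are the values of $\eta$ on the
images of the $q_i$ under the reciprocity map
\cite[XIV, \S1, Proposition 3]{ser79}. So on $\Hom(\Psi_v,D)=D$ the map
$\delta_{K_v}$ is $\cR_v\otimes\Q_p/\Z_p$, where $\cR_v$ is a $g\times g$
matrix over $\Z_p$ and $(\det\cR_v)=\mathfrak w_v$. Therefore $W_v^\vee$ is
the cokernel of the transpose of $\cR_v$, and
$\ch(\Coind W_v)=\Lambda'\mathfrak w_v$. If $\mathfrak w_v\neq0$, then
$\delta_{K_v}$ maps $\Hom(\Psi_v,D)$ onto $\Br(K_v)_p^g$. Thus
$\coh^1(K_v,D)=\ker\delta_{K_v}+\Hom(\Psi_v,D)$, and $r_v$ is surjective. This
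proves $(*_v)$ and completes the proof of Proposition \ref{p:local}.\qed

\section{The restriction and the localization}

\subsection{The restriction map}\label{su:res}
For a discrete $p$-primary $\Gamma$-module $C$ we have
$\coh^1(\Psi,C)=C/\tau C$, and $\coh^i(\Psi,C)=0$ for $i\geq2$. The
Hochschild--Serre spectral sequence of $L/L'$ \cite[III.2.20--21]{mil80}
therefore reduces, in degrees $1$ and $2$, to exact sequences
\begin{gather}
0\to B\to H_{L'}\xrightarrow{\ \res\ }H_L^\Psi\to0,\label{e:hs1}\\
0\to H_L/\tau H_L\to\coh^2(L',A[p^\infty])\to\coh^2(L,A[p^\infty]).
\label{e:hs2}
\end{gather}
We shall study the map
$$f:=r\circ\cL_{L'}=\cL_L\circ\res:\ H_{L'}\longrightarrow J_L^\Psi .$$
Its two factorizations give exact sequences of $\Lambda'$-modules
\begin{gather}
0\to\Sel_{L'}\to\ker f\to\ker r\to Q_{L'}\to\coker f\to\coker r\to0,
\label{e:first}\\
0\to B\to\ker f\to\Sel_L^\Psi\to0.\label{e:second}
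\end{gather}

These also show that $X_L$ is finitely generated, by induction on $d$. The
dual Selmer group over $K$ is finitely generated because $\Sel_p(A/K)$ is
finite. If $X_{L'}$ is finitely generated over $\Lambda'$, then so is
$(\ker f)^\vee$, by \eqref{e:first} and Proposition \ref{p:local}. Hence so is
its submodule $(\Sel_L^\Psi)^\vee=X_L/\tau X_L$, and Nakayama's lemma for
compact modules applies.

\subsection{The localization map}
\begin{proposition}\label{p:global}
If $X_M$ is torsion, then $Q_M^\vee\simeq U_M$, and the restriction
$\coh^2(M,A[p^\infty])\to\coh^2(L,A[p^\infty])$ is injective.
\end{proposition}
\begin{proof}
Put $G=\Gal(M/K)$ and $X^t=\Sel_{p^\infty}(A^t/M)^\vee$. As $A$ and $A^t$ are
isogenous, multiplication by some non-zero integer on $X^t$ factors through
$X_M$. So $X^t$ is $\Lambda(G)$-torsion. For finite subextensions $F$ of
$M/K$, the Kummer sequences give exact sequences
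$$0\to A^t(F)_p\to\fS_F\to T_p\Sel_{p^\infty}(A^t/F),$$
compatible with corestriction. We claim that every corestriction compatible
family $x_F\in T_p\Sel_{p^\infty}(A^t/F)$ is zero, so that $\fS_M=U_M$.

Let $y_F$ be the image of $x_F$ in
$T_p\Sel_{p^\infty}(A^t/M)=\Hom_{cont}(X^t,\Z_p)$. It is fixed by
$\Gal(M/F)$, and $y_F=\sum_{\gamma\in\Gal(F'/F)}\gamma y_{F'}$ for
$F\subset F'$. Hence
$$x\longmapsto\Big(\sum_{\gamma\in\Gal(F/K)}y_F(\gamma^{-1}x)\,\gamma\Big)_F$$
is a $\Lambda(G)$-linear map $X^t\to\varprojlim_F\Z_p[\Gal(F/K)]=\Lambda(G)$.
It vanishes because $X^t$ is torsion, so every $y_F$ is zero. By
inflation-restriction, $x_F$ lies in $T_p\coh^1(\Delta,D)$, where
$\Delta=\Gal(M/F)$ and $D=A^t(M)_p$. Since $\Delta$ is abelian,
$\Lambda(\Delta)$ acts on $\coh^1(\Delta,D)$ through $D$, and both the
augmentation ideal $\mathfrak a$ and the annihilator of $D$ act as zero. The
sum of these two ideals contains a power of $p$, because
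$D^\vee/\mathfrak aD^\vee=(A^t(F)_p)^\vee$ is finite. So $\coh^1(\Delta,D)$
has finite exponent, and $x_F=0$ as claimed.

Now the map $J_M\to\fS_M^\vee=\varinjlim_F(A^t(F)_p)^\vee$ in \eqref{e:pt} is
surjective. Indeed, by local duality,
$\coh^1(F_w,A)_p\to(A^t(F)_p)^\vee$ is already surjective for any one finite
place $w$. Thus $Q_M\simeq U_M^\vee$, and the last map of \eqref{e:pt} is
injective. The archimedean places split completely in $L$, so a class in
$\coh^2(M,A[p^\infty])$ that vanishes over $L$ is killed by that map, and is
therefore zero.
\end{proof}

\subsection{The operator $\psi-1$}
\begin{corollary}\label{c:coker}
If $X_{L'}$ is torsion, there is an exact sequence
\begin{equation}\label{e:third}
0\to\Sel_L/\tau\Sel_L\to\coker f\to Q_L^\Psi\to0 .
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{e:hs2} and Proposition \ref{p:global} for $M=L'$, the operator
$\tau$ is surjective on $H_L$, hence on $C:=\cL_L(H_L)$. The $\Psi$-cohomology
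sequences for $C=H_L/\Sel_L$ and $Q_L=J_L/C$ therefore give
$$H_L^\Psi\to C^\Psi\to\Sel_L/\tau\Sel_L\to0,\qquad
0\to C^\Psi\to J_L^\Psi\to Q_L^\Psi\to0 .$$
By \eqref{e:hs1}, the image of $f$ is $\cL_L(H_L^\Psi)$, and the assertion
follows.
\end{proof}

\section{Proof of the main theorem}

\subsection{The proof of Theorem \ref{t:main}}\label{su:proof}
We first show that
$$\Theta_{L'}\cdot\vartheta_{L/L'}\neq0\iff\ch(\ker f)\neq0\iff
p_{L/L'}(\Theta_L)\neq0 .$$
For the first equivalence, use \eqref{e:first}. Each of the two conditions
implies that $X_{L'}$ is torsion, and then $\ch(Q_{L'})\neq0$ by Proposition
\ref{p:global} and Lemma \ref{l:rho}. In that situation $\ch(\ker f)\neq0$ if
and only if $\ch(\ker r)\neq0$, and $\ch(\ker r)=\vartheta_{L/L'}$ by
Proposition \ref{p:local}. The second equivalence follows from
\eqref{e:second} and Lemma \ref{l:descent}, since $\ch(B)\neq0$.

If these conditions fail, both sides of the formula are zero. Suppose they
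hold. Then $X_{L'}$ and $X_L$ are torsion, so $Q_M^\vee\simeq U_M$ for both
fields, and $r$ is surjective. By \eqref{e:first}, $\ch(\coker f)\neq0$ and
$$\frac{\ch(\ker f)}{\ch(\coker f)}
=\frac{\Theta_{L'}\cdot\vartheta_{L/L'}}{\chi_{\Lambda'}(U_{L'})}.$$
By \eqref{e:second}, \eqref{e:third} and Lemma \ref{l:descent},
$$\frac{\ch(\ker f)}{\ch(\coker f)}
=\frac{\ch(B)\cdot\chi_{\Lambda'}(X_L/\tau X_L)}
{\chi_{\Lambda'}(X_L[\tau])\cdot\chi_{\Lambda'}(U_L/\tau U_L)}
=\frac{\ch(B)\cdot p_{L/L'}(\Theta_L)}{\chi_{\Lambda'}(U_L/\tau U_L)}.$$
Equating the two expressions and applying Lemma \ref{l:rho}, we obtain
$\Theta_{L'}\cdot\vartheta_{L/L'}=\varrho_{L/L'}\cdot p_{L/L'}(\Theta_L)$.
\qed

\subsection{An example}\label{su:example}
This subsection serves only to justify Remark \ref{r:correction}. Let
$K=L'=\Q$ and $p=3$, and let $L$ be the cyclotomic $\Z_3$-extension. The
elliptic curves
$$E_1:\ y^2+4xy+2y=x^3,\qquad E_2:\ y^2+5xy+5y=x^3$$
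have conductors $20$ and $50$. By the tables in \cite{cre97},
$L(E_i,1)\neq0$, and $E_i(\Q)_3$ has order $3$. It is generated by
$P_i=(0,0)$. By the theorem of Gross--Zagier and Kolyvagin \cite{kol88}, the
groups $\Sel_{3^\infty}(E_i/\Q)$ are finite. Both curves have good ordinary
reduction at $3$, as $P_i$ reduces to a point of order $3$. So Theorem
\ref{t:main} applies to
$$A=(E_1\times E_2)/\langle(P_1,P_2)\rangle,$$
and its left side is non-zero. Hence no ideal other than $\varrho_{L/L'}$ makes
the formula true.

The image of $(P_1,0)$ shows that $A(\Q)_3\neq0$. The dual isogeny gives an
exact sequence $0\to\mu_3\to A^t\to E_1\times E_2\to0$. Its connecting map
$E_1(\Q)\times E_2(\Q)\to\Q^\times/\Q^{\times3}$ is the Kummer map followed by
the Weil pairing with $(P_1,P_2)$. The function $y$ on $E_i$ has divisor
$3(P_i)-3(0)$, and its leading coefficient at the origin is a cube. So on
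$E_i(\Q)\setminus\{0,P_i\}$ the connecting map is evaluation of $y$
\cite[X.1.1 and Exercise 10.1]{sil09}. It sends $-P_1=(0,-2)$ and
$-P_2=(0,-5)$ to $-2$ and $-5$, which are independent modulo cubes. It is thus
injective on $E_1(\Q)_3\times E_2(\Q)_3$, and therefore
$A^t(\Q)_3=\mu_3(\Q)=0$. For this $A$, the factor
$|A(K)_p|\cdot|A^t(K)_p|$ cannot be replaced by $|A(K)_p|^2$.

\end{document}
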